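\documentclass{amsart}
\usepackage{amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\KKo}{\widetilde{KK}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cov}{cov}

\begin{document}

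\title[$KK$-theory as algebraic $K$-theory]{$KK$-theory as algebraic
$K$-theory: the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a locally compact group $G$ act on real or complex $C^*$-algebras $A$ and
$B$. We identify the Kasparov groups $KK^G_n(A,B)$ with algebraic $K$-groups of
an additive category, provided that $A$ has a dense subset, and $G$ a cover by
compact sets, of cardinality less than the bounding number $\bb$. No condition
on $B$ is needed. Both bounds are optimal, and $\bb$ is also the least density
of $A$ at which Kasparov products can fail to exist.
\end{abstract}
\maketitle

\section*{Introduction}

Paschke duality \cite{Pas} turns Fredholm modules into $K$-theory classes of an
algebra of operators which commute with a representation modulo compact
operators. Kandelaki \cite[Theorem 7.2]{Kan} showed that algebraic $K$-theory
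suffices for this purpose. For a certain additive category $\Rep^G(A,B)$ he
obtained isomorphisms
\begin{equation}\label{main}
KK^G_n(A,B)\cong K^a_{n+1}(\Rep^G(A,B)),\qquad n\in\Z,
\end{equation}
when $G$ is compact and second countable, $A$ is separable and $B$ is
$\sigma$-unital. In this paper we determine how far these assumptions can be
removed.

Part of the answer follows from later work. Thomsen \cite{Tho} proved Paschke
duality for second countable locally compact groups and separable algebras, and
Szab\'o \cite{Sza} extended it to further variants of $KK$-theory. Corti\~nas
and Phillips \cite{CP}, using the theorem of Suslin and Wodzicki \cite{SW},
proved that the algebraic and topological $K$-groups of a properly infinite
$C^*$-algebra agree. Together these results give an algebraic description of
$KK^G$ for second countable $G$ and separable complex algebras, and we do not
claim that case as new.

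When $A$ is not separable or $G$ is not $\sigma$-compact, the usual proof of
Kasparov's technical theorem breaks down. Existing treatments of non-separable
algebras therefore change the definition of the groups, by ind-completion as in
\cite{BEL}, or by replacing the Fredholm operator with a net as in the recent
paper of Choi \cite{Cho}. We keep Kasparov's definition. As far as we know, it
has not been decided whether the restrictions are then necessary for
\eqref{main}, or for the Kasparov product.

The answer is governed by the \emph{bounding number} $\bb$. This is the least
cardinality of a family of functions $\N\to\N$ which no single function
eventually dominates. Let $\dens A$ be the least cardinality of a dense subset
of $A$, and $\cov G$ the least number of compact sets which cover $G$. Our main
result, Theorem \ref{mainthm}, says the following, over both $\mathbb R$ and
$\mathbb C$.
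\begin{enumerate}
\item For arbitrary $G$, $A$ and $B$, the right side of \eqref{main} is the
group of Kasparov cycles modulo operator homotopy and degenerate cycles.
\item The isomorphisms \eqref{main} hold for every $B$ whenever
$$\dens A<\bb\qquad\text{and}\qquad\cov G<\bb .$$
This includes all separable $A$ and all $\sigma$-compact $G$.
\item Both bounds are optimal. There is a contractible algebra $A$ of density
$\bb$ for which, with $G$ trivial and $n=0$, the left side of \eqref{main}
vanishes and the right side does not. The same happens for a separable
commutative algebra and a discrete abelian group of cardinality $\bb$.
\end{enumerate}
In particular, the validity of \eqref{main} for all algebras of density
$\aleph_1$ is independent of ZFC. We also show that the Kasparov product has the
same threshold. It exists when $\dens A<\bb$. On the other hand, there are
classes in $KK(A,C(S^2))$ and $KK(C(S^2),\mathbb C)$, with $\dens A=\bb$, whose
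composite index map is induced by no Fredholm module over $A$.

The paper is arranged as follows. Section \ref{s:cat} defines the category and
its $K$-groups. In Section \ref{s:tech} we prove the technical theorem below
$\bb$. The closest earlier result we know is due to Vaccaro
\cite[Proposition 2.1]{Vac}, who found sequential quasicentral approximate units
of $\cK(H)$ for algebras of density less than the cardinal $\mathfrak p\le\bb$.
In Section \ref{s:hom} we deduce, by Kasparov's method, that homotopy and
operator homotopy agree in the same range. Section \ref{s:K} computes the
$K$-groups of the category, by adapting known arguments which turn out to need
no countability assumption. The counterexamples are constructed in Section
\ref{s:ex}, and Section \ref{s:main} contains the main theorem.

\section{The $C^*$-category $\Rep^G(A,B)$}\label{s:cat}

\subsection{Conventions}
The ground field $\F$ is $\mathbb R$ or $\mathbb C$. The group $G$ is locally
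compact and Hausdorff, and its actions on $C^*$-algebras are point-norm
continuous. The algebra $A$ is trivially graded. So is $B$, except in Subsection
\ref{ss:cyc} and Section \ref{s:hom}. Hilbert modules are countably generated
and carry a continuous action of $G$ compatible with the action on the
coefficients. An adjointable operator $T$ is \emph{$G$-continuous} if
$g\mapsto g(T)$ is norm continuous. We write $S\sim T$ if $S-T$ is compact.
Commutators are graded.

The cardinal $\bb$ is uncountable. By its definition, fewer than $\bb$ functions
$\N\to\N$ are eventually dominated by one strictly increasing function. The
Continuum Hypothesis gives $\bb=\aleph_1$, and Martin's Axiom gives
$\bb=2^{\aleph_0}$ \cite{Bls}.

\subsection{Kasparov Cycles}\label{ss:cyc}
We use the definitions of \cite{Kas88} without countability assumptions on $G$,
$A$ or $B$. A \emph{cycle} for $(A,B)$ is a triple $(E,\phi,F)$. Here $E$ is a
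graded Hilbert $B$-module, $\phi$ is an equivariant representation of $A$ by
even operators on $E$, and $F$ is an odd $G$-continuous operator such that
$$
[F,\phi(a)],\qquad (F^2-1)\phi(a),\qquad (F-F^*)\phi(a),\qquad (g(F)-F)\phi(a)
$$
are compact for all $a\in A$ and $g\in G$. The cycle is \emph{degenerate} if all
these operators vanish. A \emph{homotopy} is a cycle for $(A,C([0,1],B))$, and
$KK^G(A,B)$ is the group of homotopy classes.

An \emph{operator homotopy} is a norm continuous path of cycles $(E,\phi,F_s)$.
Call two cycles \emph{equivalent} if, after adding degenerate cycles, they are
operator homotopic up to unitary equivalence. The equivalence classes form a
monoid $\KKo^G(A,B)$ under direct sum. Equivalent cycles are homotopic, so there
is a surjection
\begin{equation}\label{surj}
\KKo^G(A,B)\longrightarrow KK^G(A,B).
\end{equation}

Let $\Cl_n$ be the Clifford algebra on $n$ odd skew-adjoint generators of square
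$-1$. For $n\ge0$ put $KK_n^G(A,B)=KK^G(A,B\hot\Cl_n)$, and define $\KKo^G_n$
likewise. Both are $8$-periodic in $n$, because $\Cl_{n+8}$ is a graded matrix
algebra over $\Cl_n$. This defines them for all $n\in\Z$.

\subsection{The Category and Its $K$-groups}

\begin{definition}
Consider pairs $(E,\phi)$, where $E$ is a trivially graded Hilbert $B$-module
and $\phi:A\to\cL(E)$ is an equivariant $*$-homomorphism. A morphism
$(E,\phi)\to(E',\phi')$ is a $G$-continuous operator $T\in\cL(E,E')$ such that
$$
T\phi(a)\sim\phi'(a)T,\qquad (g(T)-T)\phi(a)\sim0\qquad(a\in A,\ g\in G).
$$
These form an additive $C^*$-category. Its pseudo-abelian envelope is
$\Rep^G(A,B)$.
\end{definition}

For compact $G$, the category in \cite{Kan} has only the $G$-invariant
morphisms. Corollary \ref{compact} shows that this does not change the
$K$-groups.

We abbreviate $(E,\phi)$ to $E$, and write $E^\infty$ for the sum of countably
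many copies of it. Let $\cD(E)$ be the endomorphism algebra of $E$. Let $\cI(E)$
be its ideal of all $G$-continuous $T$ with $T\phi(a)\sim0\sim\phi(a)T$ for
every $a$, and put $\cQ(E)=\cD(E)/\cI(E)$.

An \emph{inclusion} $E\to E'$ is a $G$-invariant adjointable isometry which
intertwines the representations exactly. Inclusions direct the objects, which
form a set up to unitary equivalence. Write $K^a_*$ for the algebraic $K$-groups
of Quillen and Bass, and $K^t_*$ for the topological ones. As in
\cite[Sections 4 and 5]{Kan},
\begin{equation}\label{colim}
K^a_*(\Rep^G(A,B))=\varinjlim_E K^a_*(\cD(E)),\qquad
K^t_*(\Rep^G(A,B))=\varinjlim_E K^t_*(\cD(E)).
\end{equation}
The transition maps are induced by inclusions and do not depend on the inclusion
chosen. These are the usual $K$-groups of the category. Indeed, the direct
summands of the objects $E^m$ form a subcategory equivalent to that of finitely
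generated projective $\cD(E)$-modules, and $\Rep^G(A,B)$ is the directed union
of these subcategories.

\section{On Kasparov's Technical Theorem}\label{s:tech}

Throughout this section $\cov G<\bb$. We begin with approximate units. The
device of making many operators almost tridiagonal at once is familiar from
set-theoretic work on corona algebras; see \cite{Far}.

\begin{lemma}\label{qc}
Let $J$ be a $\sigma$-unital graded $G$-algebra, and let $\Delta\subset M(J)$
have cardinality less than $\bb$. Then $J$ has an increasing approximate unit
$(u_n)$ of even positive contractions such that
$$
\|[u_n,x]\|=O(2^{-n}),\qquad\sup_{g\in C}\|g(u_n)-u_n\|=O(2^{-n})
$$
for each $x\in\Delta$ and each compact $C\subset G$. The constants depend on $x$
and $C$.
\end{lemma}

\begin{proof}
We may assume $\Delta=\Delta^*$. Choose fewer than $\bb$ symmetric compact sets
whose interiors cover $G$. It suffices to treat these sets $C$. We consider
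pairs $(x,\alpha)$ of two kinds: either $x\in\Delta$ and $\alpha=\mathrm{id}$,
or $x=1$ and $\alpha\in C$. For the second kind, all estimates will be uniform
on $C$.

Let $(e_m)$ be an increasing approximate unit of even positive contractions. For
each $x\in\Delta$, and for each $C$, there is a function $f:\N\to\N$ such that
$$
\|(1-e_m)x\alpha(e_j)\|\le2^{-j}\qquad\text{whenever }m\ge f(j).
$$
Let $f_0$ eventually dominate all these functions. Choose $m_1<m_2<\cdots$ with
$m_{j+1}\ge f_0(m_j)$, and put $w_j=e_{m_j}$. For each $x$, and each $C$, we
then have
$$
\|(1-w_l)x\alpha(w_j)\|\le 2^{-j}\qquad\text{for all large $j$ and all $l>j$}.
$$
Put $\delta_j=w_j-w_{j-1}$, with $w_0=0$. Since
$\delta_{j+1}=(1-w_j)-(1-w_{j+1})$, we obtain
\begin{align*}
(1-w_j)x\alpha(w_j)
&=\delta_{j+1}x\alpha(\delta_j)+\delta_{j+1}x\alpha(w_{j-1})
+(1-w_{j+1})x\alpha(w_j)\\
&=\delta_{j+1}x\alpha(\delta_j)+O(2^{-j}).
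\end{align*}
Finite sums of the $\delta_j^2$ are at most $1$. Hence every finite sum of the
terms $\delta_{j+1}x\alpha(\delta_j)$ has norm at most $\|x\|$, being the
product of a row, a diagonal matrix and a column. So the finite sums of the
terms $(1-w_j)x\alpha(w_j)$ are uniformly bounded.

The same is true of the terms $w_jx(1-\alpha(w_j))$, as one sees by taking
adjoints and applying $\alpha^{-1}$. The difference of these two terms is
$x\alpha(w_j)-w_jx$. Therefore
$$
u_n=2^{-n}\sum_{2^n<j\le2^{n+1}}w_j
$$
has the required properties.
\end{proof}

The next proof follows Higson's proof of the separable case \cite{Hig87}.

\begin{lemma}\label{tech}
Let $E$ and $X$ be graded Hilbert modules, and let $T\mapsto\bar T$ be a graded
equivariant $*$-homomorphism $\cL(E)\to\cL(X)$. Let $\Delta\subset\cL(E)$ and
$Y,Z\subset\cL(X)$ be sets of density less than $\bb$. Suppose that
$$
\bar ky\sim0,\qquad[\bar k,z]\sim0\qquad(k\in\cK(E),\ y\in Y,\ z\in Z).
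$$
Then there is an even $G$-continuous $N\in\cL(X)$, with $0\le N\le1$, such that
\begin{equation}\label{adm}
(1-N)\bar k\sim0,\quad Ny\sim0,\quad[N,\bar x]\sim0,\quad[N,z]\sim0,\quad
g(N)\sim N
\end{equation}
for all $k\in\cK(E)$, $y\in Y$, $x\in\Delta$, $z\in Z$ and $g\in G$.
\end{lemma}

\begin{proof}
Passing to dense subsets, assume that $\Delta$, $Y$ and $Z$ have cardinality
less than $\bb$. The algebras $\cK(E)$ and $\cK(X)$ are $\sigma$-unital. Let $h$
be strictly positive in $\cK(E)$. Lemma \ref{qc} gives $(u_n)$ in $\cK(E)$ for
the set $\Delta$, and $(v_n)$ in $\cK(X)$ for the set
$\bar\Delta\cup Y\cup Z\cup\{\bar h\}$. Its estimates persist along
subsequences, so we may assume $\|(1-u_n)h\|\le2^{-n}$.

Each $y\in Y$ gives a bounded sequence of compact operators $c_n=\bar u_ny$, and
each $z\in Z$ gives one, $c_n=[\bar u_n,z]$. For each of these sequences choose
a function $f$ with $\|(1-v_m)c_n\|\le4^{-n}$ for $m\ge f(n)$. Let $f_0$ be
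strictly increasing and eventually dominate all of them. Replace $v_n$ by
$v_{f_0(n+1)}$, and put
$$
v_0=0,\qquad d_n=(v_n-v_{n-1})^{1/2}.
$$
Then $\sum d_n^2=1$ strictly. For each of our sequences,
\begin{equation}\label{small}
\|d_nc_n\|^2\le\|c_n\|\,\|(1-v_{n-1})c_n\|=O(4^{-n}).
\end{equation}

For positive $a$ and $b$ one has
$$
\|a^{1/2}-b^{1/2}\|\le\|a-b\|^{1/2},\qquad
\|[a^{1/2},w]\|\le \mathrm{const}\cdot\|w\|^{1/2}\|[a,w]\|^{1/2}.
$$
The first inequality is standard. The second follows from
$a^{1/2}=\pi^{-1}\int_0^\infty\lambda^{-1/2}a(\lambda+a)^{-1}d\lambda$ and
$\|[a(\lambda+a)^{-1},w]\|\le\min(2\|w\|,\lambda^{-1}\|[a,w]\|)$. Consequently
$\sum\|[d_n,w]\|<\infty$ for $w\in\bar\Delta\cup Y\cup Z\cup\{\bar h\}$, and
$\sum\|g(d_n)-d_n\|$ converges uniformly on compact subsets of $G$.

Define $N=\sum d_n\bar u_nd_n$. The series converges strictly and $0\le N\le1$.
For $y\in Y$ and $w\in\bar\Delta\cup Z$ we have
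\begin{align*}
(1-N)\bar h&=\sum\bigl(d_n(1-\bar u_n)\bar hd_n
+d_n(1-\bar u_n)[d_n,\bar h]\bigr),\\
Ny&=\sum\bigl(d_n\bar u_nyd_n+d_n\bar u_n[d_n,y]\bigr),\\
[N,w]&=\sum\bigl([d_n,w]\bar u_nd_n+d_n[\bar u_n,w]d_n
+d_n\bar u_n[d_n,w]\bigr).
\end{align*}
All terms are compact, and the three series converge absolutely in norm by the
estimates above. The middle term of the last series is controlled by Lemma
\ref{qc} if $w\in\bar\Delta$, and by \eqref{small} if $w\in Z$. Since $h\cK(E)$
is dense in $\cK(E)$, this proves the first four relations in \eqref{adm}.

Finally, $g(N)-N=\sum(g(d_n\bar u_nd_n)-d_n\bar u_nd_n)$. The terms are compact
and norm continuous in $g$, and the series converges in norm, uniformly on
compact sets. So $N$ is $G$-continuous and $g(N)\sim N$.
\end{proof}

\section{The Homotopy Invariance Theorem}\label{s:hom}

We follow Kasparov in multiplying a homotopy by an operator homotopy over
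$C[0,1]$. No general theory of products is available in our range, so we give
the argument in full.

\begin{theorem}\label{hominv}
Let $\dens A<\bb$ and $\cov G<\bb$, and let $B$ be any graded $G$-algebra. Then
\eqref{surj} is bijective.
\end{theorem}

\begin{proof}
Let $(E,\phi,F)$ be a homotopy, with ends $(E_i,\phi_i,F_i)$ for $i=0,1$. We
must show that the ends are equivalent.

\emph{Step 1: an operator homotopy over $C[0,1]$.} By Kasparov's theorem
\cite[\S6, Theorem 1]{Kas81} (see also \cite[18.5]{Bla}), homotopic
non-equivariant cycles for $(C[0,1],\F)$ are equivalent. Apply this to the
evaluations at $0$ and $1$, compress by the image of the unit, and take
self-adjoint parts. We obtain a separable graded Hilbert space $L$, a unital
representation $\rho$ of $C[0,1]$ on it, and a norm continuous path of odd
self-adjoint operators $S_s$ with
$$
S_s^2\sim1,\qquad[S_s,\rho(f)]\sim0 .
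$$
Moreover, for $i=0,1$ the operator $S_i$ commutes with $\rho$, and $P_i=1-S_i^2$
is the projection onto an even line on which $\rho(f)$ acts as $f(i)$.

\emph{Step 2: connections.} Let $B^+$ be the unitization of $B$, and
$W=B^+\hot L$, with $G$ acting trivially on $L$. The algebra $C([0,1],B^+)$ acts
on $W$ through $\rho$. We write $S_s$ also for $1\hot S_s$ on $W$. Put
$$
X=E\hot_{C([0,1],B^+)}W,\qquad \bar T=T\hot1\quad(T\in\cL(E)).
$$
Then $X$ is a countably generated Hilbert $B$-module. For $\xi\in E$ define
$T_\xi:W\to X$ by $w\mapsto\xi\otimes w$. The operators $T_\xi T_\zeta^*$ span a
dense subspace of $\{\bar k:k\in\cK(E)\}$.

By the stabilization theorem there is an even adjointable isometry $V$, not
necessarily equivariant, from $E$ to $\hat\ell^2\hot C([0,1],B^+)$, where
$\hat\ell^2$ is the standard graded Hilbert space. It induces
$\bar V:X\to\hat\ell^2\hot W$. Choose $\chi\in C_c(G)$ with $\chi\ge0$ and
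integral $1$, and put
$$
S'_s=\bar V^*(1\hot S_s)\bar V,\qquad \tilde S_s=\int_G\chi(g)\,g(S'_s)\,dg .
$$
The integral is taken pointwise on $X$, for a left Haar measure. The operators
$\tilde S_s$ are odd, self-adjoint, $G$-continuous and norm continuous in $s$.
For homogeneous $\xi$,
\begin{equation}\label{conn}
\tilde S_sT_\xi\sim(-1)^{|\xi|}T_\xi S_s .
\end{equation}
Indeed, approximating $V\xi$ by sums of elementary tensors proves this with
$S'_s$ in place of $\tilde S_s$. Then
$$
g(S'_s)T_\xi-(-1)^{|\xi|}T_\xi S_s
=g\bigl(S'_sT_{g^{-1}\xi}-(-1)^{|\xi|}T_{g^{-1}\xi}S_s\bigr)
$$
is compact and norm continuous in $g$, and we may integrate. Applying $g$ to
\eqref{conn} shows that $g(\tilde S_s)$ satisfies it too. For $i=0,1$ the
operator $1\hot S_i$ is defined on $X$, is $G$-invariant and equals $S_i'$.
Hence $\tilde S_i=1\hot S_i$.

Let $Y_s$ be the set of operators
$$
\tilde S_s^2-1,\qquad[\tilde S_s,\bar F],\qquad[\tilde S_s,\bar\phi(a)],\qquad
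g(\tilde S_s)-\tilde S_s\qquad(a\in A,\ g\in G).
$$
By \eqref{conn} and its adjoint, $[\tilde S_s,\bar k]$, $(\tilde S_s^2-1)\bar k$
and $(g(\tilde S_s)-\tilde S_s)\bar k$ are compact for $k\in\cK(E)$. For
homogeneous $T\in\cL(E)$, so is
$$
[\tilde S_s,\bar T]\bar k=[\tilde S_s,\bar T\bar k]
-(-1)^{|T|}\bar T[\tilde S_s,\bar k].
$$
Taking adjoints gives $\bar ky\sim0$ for all $y\in Y_s$.

\emph{Step 3: product cycles.} Call an even $G$-continuous operator $N$ with
$0\le N\le1$ \emph{admissible for $s$} if it satisfies \eqref{adm} with
$\Delta=\phi(A)\cup\{F\}$, $Y=Y_s$ and $Z=\{\tilde S_s\}$. The admissible
operators for $s$ form a convex set. For such an $N$ put
$$
\Phi=\Phi(N,s)=(1-N)^{1/2}\bar F+N^{1/2}\tilde S_s .
$$
This operator is odd and $G$-continuous, and
\begin{align*}
\Phi^2-1&\sim(1-N)(\bar F^2-1)+N(\tilde S_s^2-1)
+(N-N^2)^{1/2}[\tilde S_s,\bar F],\\
[\Phi,\bar\phi(a)]&\sim(1-N)^{1/2}[\bar F,\bar\phi(a)]
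+N^{1/2}[\tilde S_s,\bar\phi(a)],\\
\Phi-\Phi^*&\sim(1-N)^{1/2}(\bar F-\bar F^*),\\
g(\Phi)-\Phi&\sim(1-N)^{1/2}(g(\bar F)-\bar F)
+N^{1/2}(g(\tilde S_s)-\tilde S_s).
\end{align*}
Now $(1-N)^{1/2}\bar k\sim0$ for $k\in\cK(E)$, and $N^{1/2}y\sim0$ for
$y\in Y_s$. Hence $(X,\bar\phi,\Phi(N,s))$ is a cycle.

\emph{Step 4: the operator homotopy.} The operators $g(\tilde S_s)-\tilde S_s$
lie in a union of $\cov G$ norm compact sets. So $\bigcup_sY_s$ has density less
than $\bb$. Lemma \ref{tech} provides one $N$ which is admissible for every $s$.
Thus $\Phi(N,0)$ and $\Phi(N,1)$ are operator homotopic.

For $i=0,1$ put $N_i=\tilde S_i^2=1-1\hot P_i$. This is a $G$-invariant
projection with kernel $E_i$, and it commutes with every $\bar T$. The operator
$(1-N_i)\bar k$ is the evaluation of $k$ at $i$, hence compact. The only
non-zero element of $Y_i$ is $N_i-1$. So $N_i$ is admissible for $i$, and by
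convexity $\Phi(N,i)$ is operator homotopic to $\Phi(N_i,i)$. The latter cycle
is the direct sum of $(E_i,\phi_i,F_i)$ and the degenerate cycle
$(N_iX,\bar\phi,\tilde S_i)$.
\end{proof}

The same computation gives products, in the sense of \cite[18.4]{Bla}.

\begin{proposition}\label{prod}
Let $G$ be trivial, $\F=\mathbb C$ and $\dens A<\bb$. Then any two cycles
$(E,\phi,F)$ for $(A,B)$ and $(E',\psi,F')$ for $(B,B')$ have a Kasparov
product.
\end{proposition}

\begin{proof}
Let $S$ be an odd $F'$-connection on $X=E\hot_\psi E'$ \cite[18.3]{Bla}. As in
Step 2, Lemma \ref{tech} applies to $\Delta=\phi(A)\cup\{F\}$, $Z=\{S\}$ and
$$
Y=\{S^2-1,\ S-S^*,\ [S,\bar F]\}\cup[S,\bar\phi(A)].
$$
As in Step 3, $\Phi=(1-N)^{1/2}\bar F+N^{1/2}S$ defines a cycle. It is an
$F'$-connection because $(1-N)T_\xi\sim0$. Finally,
$\bar\phi(a)[\bar F,\Phi]\bar\phi(a)^*\sim2(1-N)^{1/2}\bar\phi(aa^*)$, which is
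positive modulo compact operators.
\end{proof}

\section{On the Algebraic and Topological $K$-theory of $\Rep^G(A,B)$}
\label{s:K}

In this section $G$, $A$ and $B$ are arbitrary.

\subsection{Comparison of the Two Theories}
We use the solution of Karoubi's conjecture: for every $C^*$-algebra $D$, the
comparison map $K^a_n(D\otimes\cK)\to K^t_n(D\otimes\cK)$ is an isomorphism for
all $n\in\Z$. See \cite[Theorem 10.9]{SW} for the complex case and \cite{KW} for
the real case. The retraction in the next proof is taken from \cite{CP}.

\begin{proposition}\label{comp}
The comparison map $K^a_*(\Rep^G(A,B))\to K^t_*(\Rep^G(A,B))$ is an isomorphism.
\end{proposition}

\begin{proof}
The objects $E^\infty=E\otimes\ell^2$ are cofinal in \eqref{colim}. The algebra
$D=\cD(E^\infty)$ contains $1\otimes\cL(\ell^2)$, so it contains isometries
$s_1,s_2,\dots$ with orthogonal ranges. The formula
$(d_{jl})\mapsto\sum s_jd_{jl}s_l^*$ defines a $*$-homomorphism
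$D\otimes\cK\to D$. Its composite with the corner embedding is
$d\mapsto s_1ds_1^*$, which induces the identity in both theories. So the
comparison map of $D$ is a retract of that of $D\otimes\cK$, and is an
isomorphism.
\end{proof}

The next argument appears in \cite{Hig95} and \cite[Section 6]{Kan}.

\begin{lemma}\label{ideal}
The quotient maps induce an isomorphism
$K^t_*(\Rep^G(A,B))\cong\varinjlim_EK^t_*(\cQ(E))$.
\end{lemma}

\begin{proof}
By the long exact sequence it suffices to show that
$\varinjlim K^t_*(\cI(E))=0$. Let $E_0$ be the module $E$ with the zero
representation. Then
$$
\cI(E)\subset\cI(E_0),\qquad M_2(\cI(E))\subset\cI(E\oplus E_0).
$$
The two corner embeddings of $\cI(E)$ in $M_2(\cI(E))$ are homotopic. So every
element of the limit is represented by some $x\in K^t_*(\cI(E_0))$.

The algebra $\cI(E_0)$ consists of all $G$-continuous operators. Hence
$T\mapsto T^\infty$ is a $*$-homomorphism $\cI(E_0)\to\cI(E_0^\infty)$. Let
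$x^\infty$ be the image of $x$. The isomorphism
$E_0\oplus E_0^\infty\cong E_0^\infty$ gives $x+x^\infty=x^\infty$ in the limit,
so $x=0$ there.
\end{proof}

\begin{corollary}\label{compact}
If $G$ is compact, keeping only the $G$-invariant morphisms changes neither the
algebraic nor the topological $K$-groups of $\Rep^G(A,B)$.
\end{corollary}

\begin{proof}
The two preceding proofs apply unchanged to the fixed point algebras $\cD(E)^G$
and $\cI(E)^G$. For $T\in\cD(E)$ we have $T-\int_Gg(T)\,dg\in\cI(E)$, so
$\cD(E)^G/\cI(E)^G=\cQ(E)$.
\end{proof}

\subsection{The Isomorphism with $\KKo$}
Fix $n\ge0$. Let $R=M_2(\F)\hot\Cl_n$, where the off-diagonal matrices are odd,
and let $e=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\hot1$. For
a unital $C^*$-algebra $D$, let $\cU(D)$ be the space of odd self-adjoint
unitaries in $D\otimes R$. We use van Daele's description of $K$-theory
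\cite{vD}:
\begin{equation}\label{vd}
K^t_{n+1}(D)\cong\varinjlim_m\pi_0\,\cU(M_m(D)).
\end{equation}
The transition maps are $u\mapsto u\oplus e$, and addition is the direct sum.
The isomorphism is natural, a $*$-homomorphism $f$ acting by
$u\mapsto f(u)+(1-f(1))e$. For its use in Paschke duality, see \cite{Roe}.

\begin{proposition}\label{dual}
For all $n\in\Z$ there is an isomorphism
$K^t_{n+1}(\Rep^G(A,B))\cong\KKo^G_n(A,B)$, natural in $A$.
\end{proposition}

\begin{proof}
By periodicity we may assume $n\ge0$. For an object $E$ put
$\hat E=(E\oplus E^{\mathrm{op}})\otimes\Cl_n$, where $E^{\mathrm{op}}$ is an
odd copy of $E$. This is a graded Hilbert $B\otimes\Cl_n$-module with
$\cL(\hat E)=\cL(E)\otimes R$. An odd operator $F$ on $\hat E$ defines a cycle
exactly when $F$ lies in $\cD(E)\otimes R$ and its image lies in $\cU(\cQ(E))$.
The operator $e$ defines a degenerate cycle.

Paths in $\cU(\cQ(E))$ lift to operator homotopies, and two odd lifts of one
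element are joined by a linear operator homotopy. So lifting defines, by
\eqref{vd}, an additive map
$$
\Lambda:\varinjlim_EK^t_{n+1}(\cQ(E))\longrightarrow\KKo^G_n(A,B),
$$
natural in $A$. By Lemma \ref{ideal} it remains to show that $\Lambda$ is
bijective.

Let $X$ be a graded Hilbert $B\otimes\Cl_n$-module with an equivariant
representation of $A$ by even operators. We claim that
\begin{equation}\label{absorb}
X\oplus\hat E\cong\hat E\qquad\text{for some object }E,
\end{equation}
compatibly with $A$ and $G$. Let $c_I$ run through the $2^n$ standard monomials
of $\Cl_n$. Taking the coefficient of $1$ in the inner product makes $X$ a
Hilbert $B$-module $E'$, which is the orthogonal sum of its even and odd parts.
The map
$$
\xi\mapsto2^{-n/2}\sum_I\xi c_I^*\otimes c_I
$$
is an even isometry $X\to E'\otimes\Cl_n$, with adjoint
$\eta\otimes c\mapsto2^{-n/2}\eta c$. It commutes with $A$ and $G$. So $X$ is a
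direct summand of $\widehat{E'}$, where we now forget the grading of $E'$. Then
$E=(E')^\infty$ satisfies \eqref{absorb}.

By \eqref{absorb}, adding a degenerate cycle $(\hat E,e)$ turns any cycle into a
cycle on $\hat E$. So $\Lambda$ is onto, and in particular $\KKo^G_n(A,B)$ is a
group.

Write $[F]$ for the class, in the domain of $\Lambda$, of a cycle $F$ on some
$\hat E$. If $F$ is degenerate, then $F^\infty$ is a cycle as well. The
isomorphism $E\oplus E^\infty\cong E^\infty$ gives $[F]+[F^\infty]=[F^\infty]$,
so $[F]=0$. Now let $F$ be any cycle on $\hat E$ with $\Lambda[F]=0$. There is a
degenerate cycle $(X,F_1)$ such that $F\oplus F_1$ is operator homotopic to a
degenerate operator $F_2$. By \eqref{absorb} we may assume that $X$ has the form
$\widehat{E''}$. Then $[F]=[F_2]-[F_1]=0$.
\end{proof}

\section{On the Failure of Homotopy Invariance and of Products}\label{s:ex}

\subsection{A Rigidity Lemma}
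Choose a family of $\bb$ functions $\N\to\N$ which no single function eventually
dominates. Let $\Gamma$ be the subgroup of $\Z^{\N}$ that it generates, with the
discrete topology. It has cardinality $\bb$, and it acts on $\Omega=\N\times\Z$
by
$$
g(i,m)=(i,m+g(i)).
$$
Let $D$ be the algebra of continuous functions on the one-point compactification
$\Omega\cup\{\infty\}$, and let $\delta_\omega\in D$ be the indicator function
of $\omega\in\Omega$.

Define a $\Gamma$-equivariant cycle $x_0$ for $(D,\F)$ as follows. Its even and
odd parts are both $\ell^2(\Omega)$, with the permutation action of $\Gamma$. A
function $d\in D$ acts by multiplication on the even part, and by the scalar
$d(\infty)$ on the odd part. The operator exchanges the two parts. It is
$\Gamma$-invariant, and it commutes with $D$ modulo compact operators.

Let $C$ be a $C^*$-algebra with trivial action, and let $(H,\phi,F_s)$ be an
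operator homotopy of $\Gamma$-equivariant cycles for $(C\otimes D,\F)$. We may
replace $F_s$ by its self-adjoint part, and we always do so; this preserves
degenerate cycles. Write $U_g$ for the action of $\Gamma$ on $H$. For $c\in C$
put
$$
c_*=\phi(c\otimes1),\qquad c_\omega=\phi(c\otimes\delta_\omega).
$$
Let $Q_\omega$ be the projection onto the closed span of
$\phi(C\otimes\delta_\omega)H$. These projections are even and mutually
orthogonal, and
$$
c_*Q_\omega=Q_\omega c_*=c_\omega,\qquad U_gc_*=c_*U_g,\qquad
U_gQ_\omega=Q_{g\omega}U_g .
$$

The following lemma says that at some point $\omega$ the operators $F_s$ are
close to operators which commute with $C$ exactly. The passage to a weak limit
is in the spirit of the theorem of Johnson and Parrott \cite{JP}.

\begin{lemma}\label{rigid}
Let $h\in C$ be positive and $\varepsilon>0$. There are a point
$\omega\in\Omega$ and a norm continuous path of odd self-adjoint operators
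$F'_s$ on $Q_\omega H$, with $\|F'_s\|\le\|F_s\|$, such that:
\begin{enumerate}
\item $F'_s$ commutes with $c_\omega$ for all $c\in C$;
\item $\|h_\omega(F'_s-F_s)h_\omega\|\le\varepsilon$;
\item $F'_s=Q_\omega F_sQ_\omega$ for each $s$ such that $(g(F_s)-F_s)\phi(a)=0$
for all $g$ and $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in\N$ let $\Gamma_i$ be the set of those $g\in\Gamma$ for which
$$
\sup_s\|h_{(i,0)}(U_g^*F_sU_g-F_s)h_{(i,0)}\|\le\varepsilon .
$$
Fix $g$. The operators $h_*(U_g^*F_sU_g-F_s)h_*$ are compact and form a norm
compact set, while $Q_{(i,0)}\to0$ strongly. So $g\in\Gamma_i$ for all large
$i$.

Suppose that every set $\{g(i):g\in\Gamma_i\}$ had an upper bound $f(i)\in\N$.
Then $f$ would eventually dominate every $g\in\Gamma$, contrary to the choice of
$\Gamma$. Hence for some $i$ there is a sequence $g_j\in\Gamma_i$ with
$g_j(i)\to\infty$. Put $\omega=(i,0)$. Fix a free ultrafilter on $\N$, and let
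$F'_s$ be the weak operator limit along it of
$$
F_{s,j}=Q_\omega U_{g_j}^*F_sU_{g_j}Q_\omega .
$$
Then $\|F'_s\|\le\|F_s\|$ and $\|F'_s-F'_t\|\le\|F_s-F_t\|$. Properties (2) and
(3) hold for each $F_{s,j}$ and pass to the limit. For (1), observe that
$$
[F_{s,j},c_\omega]=U_{g_j}^*Q_{g_j\omega}[F_s,c_*]Q_{g_j\omega}U_{g_j}.
$$
This tends to $0$ in norm, because $[F_s,c_*]$ is compact and
$Q_{g_j\omega}\to0$ strongly.
\end{proof}

Below we also use the crossed product $(C\otimes D)\rtimes\Gamma$. On its
essential subspace, a representation $\pi$ of this algebra comes from a
covariant pair $(\phi,U)$. Extend $\phi$ by $0$ and $U$ by $1$ on the
complement. If $(H,\pi,F)$ is a cycle, then $F$ commutes modulo compact
operators with $\phi(a)$ and with $\phi(a)U_g$. So $(H,\phi,F)$ is a
$\Gamma$-equivariant cycle for $(C\otimes D,\F)$. We call it the
\emph{restriction} of $(H,\pi,F)$. Restriction preserves direct sums, unitary
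equivalence, operator homotopies and degenerate cycles. Since its operator is
invariant, $x_0$ is the restriction of a cycle $x_0'$ for $(D\rtimes\Gamma,\F)$.

The algebra $D\rtimes\Gamma$ has density $\bb$, since it is generated by $\bb$
elements and maps onto $C^*(\Gamma)$. In the complex case it is of type I.
Indeed, $C^*(\Gamma)$ is commutative, and the kernel $c_0(\Omega)\rtimes\Gamma$
is the direct sum, over the orbits, of the algebras
$\cK(\ell^2(\Gamma\omega))\otimes C^*(\Gamma_\omega)$, where $\Gamma_\omega$ is
the stabilizer of $\omega$.

\subsection{Homotopy Does Not Imply Operator Homotopy}

\begin{theorem}\label{cone}
Let $A_1=C_0(0,1]\otimes D$ and $A_2=C_0(0,1]\otimes(D\rtimes\Gamma)$. Then
$$
KK^\Gamma_*(A_1,\F)=0,\quad\KKo^\Gamma(A_1,\F)\ne0,\qquad
KK_*(A_2,\F)=0,\quad\KKo(A_2,\F)\ne0 .
$$
\end{theorem}

\begin{proof}
The algebra $A_1$ is equivariantly contractible and $A_2$ is contractible.
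Composing with the contraction makes any cycle homotopic to one with zero
representation, so the Kasparov groups vanish.

Let $x$ be the pullback of $x_0$ to $A_1$ by evaluation at $1$. It is the
restriction of a cycle for $(A_2,\F)$. So it suffices to show that $x$ is not
equivalent to zero. Suppose that it is. Then there is an operator homotopy
$(H,\phi,F_s)$ from the sum of $x$ and a degenerate cycle to a degenerate cycle.
Put $M=\max_s\|F_s\|\ge1$, and apply Lemma \ref{rigid} with $C=C_0(0,1]$,
$h(t)=t$ and $\varepsilon=1/(4M)$.

Let $P\le Q_\omega$ be the projection onto $\ker(1-h_\omega)$. By (1), $F'_s$
commutes with $P$. Let $T_s$ be its restriction to $PH$. By (2),
$$
\|(h_\omega F'_sh_\omega)^2-(h_\omega F_sh_\omega)^2\|\le2M\varepsilon=\tfrac12 .
$$
Moreover $(h_\omega F_sh_\omega)^2\sim h_\omega^4$. Compressing by $P$ shows
that $T_s^2$ lies within $\frac12$ of the identity modulo compact operators. So
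$(T_s)$ is a norm continuous path of odd self-adjoint Fredholm operators, and
the graded dimension of $\ker T_s$ is constant.

Property (3) applies at $s=0$ and $s=1$. On a degenerate summand the operator
$F_s$ commutes with $P$ and satisfies $F_s^2P=P$, so this summand contributes
nothing to the kernel. Hence $\ker T_1=0$. On the summand $x$, the range of $P$
is the even line spanned by $\delta_\omega$, and $T_0$ vanishes on it. Hence
$\ker T_0$ has graded dimension $1$, a contradiction.
\end{proof}

\subsection{A Pair of Classes without a Product}

\begin{theorem}\label{noprod}
Let $\F=\mathbb C$ and $A=C(S^2)\otimes(D\rtimes\Gamma)$. There are cycles $x$
for $(A,C(S^2))$ and $y$ for $(C(S^2),\mathbb C)$ such that the composite of
their index maps
$$
K_0(A)\longrightarrow K_0(C(S^2))\longrightarrow\Z
$$
is not the index map of any cycle for $(A,\mathbb C)$. In particular, $x$ and
$y$ have no Kasparov product.
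\end{theorem}

\begin{proof}
Put $C=C(S^2)$, and let $p\in M_2(C)$ be the Bott projection, of rank one. Let
$x=1_C\otimes x_0'$, and let $y$ be the Dolbeault cycle, whose index on
$[p]-[1]$ is $\pm1$. For a projection $q$ over $C$, the index map of $x$ sends
$[q\otimes\delta_\omega]$ to $[q]$. So the composite is non-zero on
$$
\beta_\omega=[p\otimes\delta_\omega]-[1\otimes\delta_\omega]
$$
for every $\omega\in\Omega$.

Let $z$ be any cycle for $(A,\mathbb C)$, with operator $F$. Apply Lemma
\ref{rigid} to its restriction, viewed as a constant path, with $h=1$ and
$\varepsilon=\frac12$. We obtain $\omega$ and an operator $F'$ on $Q_\omega H$
which commutes with $C$ and lies within $\frac12$ of $Q_\omega FQ_\omega$. The
latter is unitary modulo compact operators, so $F'$ is Fredholm.

Let $q\in M_2(C)$ be a projection. The index of $z$ on $q\otimes\delta_\omega$
is computed by the compression of $F\otimes1$ to the range of $q$ in
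$Q_\omega H\otimes\mathbb C^2$. This compression is unitary modulo compact
operators, and the compression of $F'\otimes1$ lies within $\frac12$ of it. So
the index is the graded dimension of $q(\ker F'\otimes\mathbb C^2)$. Now
$\ker F'$ is a finite-dimensional graded unital representation of $C(S^2)$,
hence a sum of point evaluations. The index therefore depends only on the rank
of $q$, and $z$ has index $0$ on $\beta_\omega$.

Finally, a Kasparov product of $x$ and $y$ would restrict to a Kasparov product
over each separable subalgebra of $A$. By associativity in the separable case,
its index map would be the composite.
\end{proof}

\section{The Main Theorem}\label{s:main}

\begin{theorem}\label{mainthm}
Let a locally compact group $G$ act on real or complex $C^*$-algebras $A$ and
$B$.
\begin{enumerate}
\item For all $n\in\Z$ there are isomorphisms, natural in $A$,
$$
K^a_{n+1}(\Rep^G(A,B))\cong K^t_{n+1}(\Rep^G(A,B))\cong\KKo^G_n(A,B).
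$$
\item If $\dens A<\bb$ and $\cov G<\bb$, these groups are naturally isomorphic
to $KK^G_n(A,B)$.
\item Neither inequality in {\rm(2)} can be relaxed. Over each of the two fields
there are examples with
$$
KK^G_0(A,\F)=0,\qquad K^a_1(\Rep^G(A,\F))\ne0 .
$$
In one, $G$ is trivial and $\dens A=\bb$. In another, $A$ is separable and
commutative, and $G$ is discrete and abelian with $\cov G=\bb$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) combines Propositions \ref{comp} and \ref{dual}. Part (2) follows from
Theorem \ref{hominv}, applied to $B\otimes\Cl_n$. Part (3) follows from part (1)
and Theorem \ref{cone}.
\end{proof}

By Corollary \ref{compact}, parts (1) and (2) contain the isomorphisms of
\cite[Theorem 7.2]{Kan}.

\begin{corollary}\label{equiv}
For an infinite cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item $\kappa<\bb$.
\item The isomorphisms \eqref{main} hold whenever $\dens A\le\kappa$ and
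$\cov G\le\kappa$.
\item They hold whenever $G$ is trivial and $\dens A\le\kappa$.
\item They hold whenever $A$ is separable and $\cov G\le\kappa$.
\item For complex algebras with $\dens A\le\kappa$, any two cycles for $(A,B)$
and $(B,B')$ have a Kasparov product.
\end{enumerate}
For $\kappa=\aleph_1$ these statements are independent of {\rm ZFC}, provided
that {\rm ZFC} is consistent.
\end{corollary}

\begin{proof}
Theorem \ref{mainthm} gives the equivalence of (1)--(4). Proposition \ref{prod}
and Theorem \ref{noprod} give the equivalence of (1) and (5). The inequality
$\aleph_1<\bb$ fails under the Continuum Hypothesis, and holds under Martin's
Axiom together with $2^{\aleph_0}>\aleph_1$.
\end{proof}

\begin{remark}
Under the Continuum Hypothesis, the range in Theorem \ref{mainthm}(2) is exactly
that of separable algebras and $\sigma$-compact groups. The bounds are optimal
among all $C^*$-algebras, and in the complex case already among those of type I.
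We do not know whether \eqref{main} can fail when $G$ is trivial and $A$ is
commutative.
\end{remark}

\end{document}
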